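\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\Sc{\mathcal S}
\def\F{\mathcal F}
\def\hb{\hbar}
\def\om{\omega}
\def\ka{\kappa}
\def\ga{\gamma}
\def\La{\Lambda}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\def\spe{\spec_{\rm ess}}
\def\indt{\ind_{\rm top}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{The Fredholm property and the index formula\\ for arbitrary H\"ormander metrics}
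\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\begin{abstract}
We characterize the Fredholm operators of the Weyl--H\"ormander calculus, for every H\"ormander metric and every admissible weight. An operator is Fredholm exactly when all its limits along affine symplectic frames escaping to infinity are invertible. This determines essential spectra and essential norms. The Fredholm property is equivalent to ellipticity if and only if the Planck function vanishes at infinity. In that case the Fedosov--H\"ormander index formula holds with no further assumption on the metric.
\end{abstract}

\section{Introduction}

In \cite{Ho1}, H\"ormander attached a pseudodifferential calculus to every metric $g$ on the phase space $\Xi=\R^n\times\R^n$ that is slowly varying, temperate and compatible with the uncertainty principle. These three axioms suffice for composition and $L^2$-continuity. By the work of Bony and Chemin \cite{BC}, they also suffice for a theory of Sobolev spaces. Fredholm theory has been available only under additional hypotheses. The purpose of this article is to develop it from the three axioms alone.

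Let us describe the problem. A matrix-valued symbol $a$ on $\Xi$ has the Weyl quantization
\begin{equation}\label{weyl}
(a^wu)(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}\,a\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi .
\end{equation}
If $a$ is in the class $S(1,g)$, this operator is bounded on $L^2$. One would like to read from $a$ whether it is Fredholm, and to compute its index. The answers depend on the Planck function $h\le1$ of the metric, which measures how far the calculus is from being commutative. Two extreme situations are understood.

In the first one, $h$ tends to $0$ at infinity. Elliptic symbols then give Fredholm operators. Pilipovi\'c and Prangoski \cite{PP} proved the converse for metrics that are also geodesically temperate. The expected value of the index is
\begin{equation}\label{fedosov}
\indt(a):=-(-2\pi i)^{-n}\frac{(n-1)!}{(2n-1)!}\int_{|X|=R}\tr\big(a^{-1}da\big)^{2n-1},
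\end{equation}
where $R$ is large and $\Xi$ is oriented by $dx_1\wedge d\xi_1\wedge\dots\wedge dx_n\wedge d\xi_n$. This formula goes back to Fedosov \cite{Fe}. It was extended to general metrics in \cite[\S7]{Ho1}, \cite[\S19.3]{Ho2} and \cite{PP} under supplementary conditions, typically the strong uncertainty principle $h(X)\le C(1+|X|)^{-\delta}$.

In the second situation $g$ is constant, and ellipticity is no longer the relevant notion. One translates the symbol to infinity and asks whether the resulting \emph{limit operators} are invertible. The Fredholm criterion can be found in \cite{RRS,FH}, and the corresponding decompositions of the essential spectrum in \cite{Ma1,Ma2}.

A general metric is of neither type. For the classes $S^0_{\delta,\delta}$ with $0<\delta<1$, for instance, one has $h=1$, while the translates of a symbol need not have any smooth limit. We therefore replace translations by affine symplectic maps $\ka_X$ which send $0$ to $X$ and are adapted to the shape of $g_X$. When $X$ goes to infinity along an ultrafilter $\om$, the symbols $a\circ\ka_X$ converge to a symbol $a_\om$. Our main result, Theorem \ref{main}, says that for every H\"ormander metric
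\begin{equation}\label{crit}
a^w\ \text{is Fredholm}\quad\Longleftrightarrow\quad a^w_\om\ \text{is invertible for all }\om .
\end{equation}
No uniform bound on the inverses is required, and symbols of arbitrary weight are allowed. For $a\in S(1,g)$ it follows that $\spe(a^w)=\bigcup_\om\spec(a_\om^w)$, the union being already closed.

For band-dominated operators on metric spaces, criteria of this kind depend on an amenability property of the space \cite{Ge,SW}. No such property is listed among H\"ormander's axioms. The observation behind our proof is that the frames $\ka_X$ can always be chosen inside one solvable subgroup of the affine symplectic group. Almost invariant vectors for this group supply slowly varying partitions of unity for all metrics at once. They are combined with estimates in the spirit of the confinement calculus of Bony and Lerner \cite{BL}, and with the nested localization argument of Lindner and Seidel \cite{LS}. We never need to know that the inverse of an operator belongs to the calculus, which is where geodesic temperance enters \cite{PP}.

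Section \ref{calc} lists the facts about the calculus that we use. The frames are constructed in Section \ref{frames} and the limit operators in Section \ref{limits}. Section \ref{loc} contains the localization argument, from which \eqref{crit} is deduced in Section \ref{fred}.

In Section \ref{ell} we show that ellipticity and the Fredholm property coincide precisely for the metrics with $h\to0$. This removes geodesic temperance from the theorem of \cite{PP} and shows that its remaining hypothesis is necessary. Section \ref{exa} gives examples.

In Section \ref{index} we introduce a Planck constant $\hb$. For any metric, the index is locally constant in $\hb$ as long as the limit operators stay invertible, and for an elliptic symbol it equals \eqref{fedosov} when $\hb$ is small. When $h\to0$, this proves the index formula at $\hb=1$, however slowly $h$ decays. Computing an index through the classical limit is the approach of Elliott, Natsume and Nest \cite{ENN}. We use it to reduce a general metric to the classical case, which we quote.

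As far as we know, these results are new for general metrics. One question is left aside. If $h$ does not tend to $0$, then \eqref{crit} admits non-elliptic Fredholm operators, and also elliptic ones that lose the Fredholm property at some $\hb\in(0,1)$. We do not give a formula for their index.

\section{The Weyl--H\"ormander calculus in moving frames}

\subsection{Metrics, symbols and Sobolev spaces}\label{calc}

We write $\sigma$ for the symplectic form of $\Xi$ and $|\cdot|$ for its Euclidean norm. Symbols take values in the $\nu\times\nu$ matrices. Operators act in $\H:=L^2(\R^n;\mathbb C^\nu)$, in the Schwartz space $\Sc$, or in its dual $\Sc'$. The essential spectrum of $A$ is the set of $z$ for which $A-z$ is not Fredholm.

Let $g=(g_X)_{X\in\Xi}$ be a measurable field of positive definite quadratic forms. Set
$$
g_X^\sigma(V):=\sup_{V'\ne0}\frac{\sigma(V,V')^2}{g_X(V')},\qquad h(X)^2:=\sup_{V\neq0}\frac{g_X(V)}{g^\sigma_X(V)} .
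$$
One calls $g$ a \emph{H\"ormander metric} if $h\le1$ and there are \emph{structure constants} $c,C,N>0$ such that
\begin{equation}\label{axioms}
g_X(Y-X)\le c\ \Rightarrow\ (g_Y/g_X)^{\pm1}\le C,\qquad
(g_Y/g_X)^{\pm1}\le C\big(1+g^\sigma_X(Y-X)\big)^N .
\end{equation}
A \emph{weight} is a measurable function $m>0$ for which \eqref{axioms} holds with $m(Y)/m(X)$ in place of $g_Y/g_X$. The class $S(m,g)$ consists of the smooth symbols satisfying, for all $k$,
$$
\|a^{(k)}(X)(V_1,\dots,V_k)\|\le C_k\,m(X)\prod_{l=1}^k g_X(V_l)^{1/2}.
$$
Such a symbol is \emph{elliptic} if, for large $|X|$, the matrix $a(X)$ is invertible and $\|a(X)^{-1}\|\le C/m(X)$.

The following facts hold for every H\"ormander metric; see \cite[\S\S18.5, 18.6]{Ho2}, \cite{BC} and \cite[Ch.~2]{Le}.
\begin{enumerate}
\item[(A)] If $a\in S(m_1,g)$ and $b\in S(m_2,g)$, then $a^w$ and $b^w$ act continuously on $\Sc$ and on $\Sc'$, and $a^wb^w=(a\#b)^w$ with $a\#b-ab\in S(hm_1m_2,g)$.
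\item[(B)] If $a\in S(1,g)$, then $a^w$ is bounded on $\H$. Here and in (A), each bound depends only on the structure constants and on finitely many seminorms of the symbols.
\item[(C)] For every weight $m$ there are scalar symbols $p_m\in S(m,g)$ and $p'_m\in S(1/m,g)$ with $p_m\#p'_m=p'_m\#p_m=1$.
\end{enumerate}
The Sobolev space $H(m)$ is $\{u\in\Sc'\mid p_m^wu\in\H\}$, with the norm $\|p_m^wu\|$. By (A) and (B), another choice of $p_m$ gives the same space with an equivalent norm.

At each point $X$ there are linear symplectic coordinates $V=(V_1,\dots,V_n)$, with $V_k\in\R^2$, in which
\begin{equation}\label{will}
g_X(V)=\sum_k\lambda_k|V_k|^2,\qquad g_X^\sigma(V)=\sum_k\lambda_k^{-1}|V_k|^2,\qquad h(X)=\lambda_1\ge\dots\ge\lambda_n>0 .
\end{equation}
Let $\ga_X(V):=\sum_k|V_k|^2$ be the geometric mean of $g_X$ and $g_X^\sigma$, and put $|V|_X:=\ga_X(V)^{1/2}$. Then $\ga=\ga^\sigma$ and $g\le h\ga$, so that $S(m,g)\subset S(m,\ga)$. The next lemma is known \cite{To,Le}; we include its short proof.

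\begin{Lemma}\label{gamma}
For every weight $m$ there are $C,N$ such that
\begin{equation}\label{temp}
(\ga_Y/\ga_X)^{\pm1}\le C(1+|Y-X|_X)^N,\qquad \big(m(Y)/m(X)\big)^{\pm1}\le C(1+|Y-X|_X)^N .
\end{equation}
In particular $\ga$ is a H\"ormander metric.
\end{Lemma}

\begin{proof}
Let $r:=|Y-X|_X$. Write $Y-X=V'+V''$, where $V'$ collects the components in \eqref{will} with $\lambda_k\le c/(1+r^2)$. Then $g_X(V')\le c$ and $g_X^\sigma(V'')\le(1+r^2)^2/c$. Apply the first part of \eqref{axioms} between $X$ and $X+V'$, and the second part between $X+V'$ and $Y$. This bounds $(g_Y/g_X)^{\pm1}$ and $(m(Y)/m(X))^{\pm1}$ by a constant times a power of $1+r$. The same bound follows for $g^\sigma$ by duality. It then follows for $\ga$, because the geometric mean is monotone and homogeneous.
\end{proof}

If $Y$ stays in a bounded set and $|Y-X|_X\le r$, then \eqref{temp} bounds $|Y-X|_Y$, hence $|X|$. Therefore
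\begin{equation}\label{escape}
\text{for fixed $r$, the ball $\{Y\mid |Y-X|_X\le r\}$ leaves every bounded set as $X\to\infty$.}
\end{equation}

\subsection{Frames and almost orthogonality}\label{frames}

For an affine symplectic map $\ka(Y)=X+TY$ we set $|\ka|:=|X|+\|T\|$. Then $|\ka|\ge1$ and $|\ka\ka'|\le|\ka|\,|\ka'|$, and the sets $\{|\ka|\le R\}$ are compact. By the symplectic covariance of \eqref{weyl}, there is a unitary operator $U_\ka$ preserving $\Sc$ such that
$$
U_\ka^*\,a^w\,U_\ka=(a\circ\ka)^w .
$$

Let $Sp(2n,\R)=\mathsf{ANK}$ be the Iwasawa decomposition, where $\mathsf K$ is the group of orthogonal symplectic matrices. The affine maps with linear part in $\mathsf{AN}$ form a closed subgroup
$$
\mathsf P:=\Xi\rtimes\mathsf{AN}.
$$
It is solvable, hence amenable. By \eqref{will}, for each $X$ there is a symplectic matrix $T$ with $|TY|_X=|Y|$ for all $Y$. It is unique up to right multiplication by $\mathsf K$, so there is exactly one choice $T_X\in\mathsf{AN}$.

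\begin{Definition}
The \emph{frame} at $X$ is the map $\ka_X\in\mathsf P$ given by $\ka_X(Y):=X+T_XY$. We write $U_X:=U_{\ka_X}$ and
$$
\rho(X,Y):=\max\big\{|\ka_X^{-1}\ka_Y|,\,|\ka_Y^{-1}\ka_X|\big\}.
$$
\end{Definition}

The function $\rho$ is symmetric and satisfies $\rho(X,Z)\le\rho(X,Y)\rho(Y,Z)$. Explicitly,
\begin{equation}\label{explicit}
|\ka_X^{-1}\ka_Y|=|Y-X|_X+\sup_{V\ne0}|V|_X/|V|_Y .
\end{equation}
Concentration near $X$ will be measured by the oscillator $\La_X:=U_X\La U_X^*$, where $\La:=1+|x|^2-\Delta$. Recall that $\La^{-1}$ is compact and that the norms $\|\La^Mv\|$ define the topology of $\Sc$. Moreover $Q^w\La^{-M}$ is bounded for every polynomial $Q$ of degree at most $2M$.

In the rest of this subsection, and in Lemmas \ref{one}--\ref{chain}, all constants depend only on $n$, $\nu$, the constants in \eqref{temp}, bounds for the seminorms of the symbols with respect to $\ga$, and the parameters named in the statements.

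\begin{Lemma}\label{osc}
{\rm(i)} For every $M\in\mathbb N$ one has $\|\La_Y^M\La_X^{-M}\|\le C\rho(X,Y)^{2M}$.

{\rm(ii)} For every $L$ and all large enough $M$ one has $\|\La_Y^{-M}\La_X^{-M}\|\le C\rho(X,Y)^{-L}$.
\end{Lemma}

\begin{proof}
(i) The symbol of $U_X^*\La_YU_X$ is a polynomial of degree $2$ whose coefficients are $O(\rho(X,Y)^2)$. So the symbol of its $M$-th power has degree $2M$ and coefficients $O(\rho(X,Y)^{2M})$.

(ii) Let $d:=\min_Z\big(|Z-X|_X+|Z-Y|_Y\big)$. At a minimizing point $Z$, \eqref{temp} compares $\ga_Z$ with both $\ga_X$ and $\ga_Y$ up to a factor $C(1+d)^N$. By \eqref{explicit},
\begin{equation}\label{rhod}
\rho(X,Y)\le C(1+d)^{N+1}.
\end{equation}
The number $d$ is the length of $Y-X$ for the norm $V\mapsto\min\{|V'|_X+|V''|_Y: V'+V''=V\}$. Hence there is a real linear form $\ell$ with $\ell(Y-X)=d$ and $|\ell(V)|\le\min\{|V|_X,|V|_Y\}$ for all $V$.

Let $D$ be the self-adjoint operator with symbol $\ell(\cdot-X)$. The symbols of $U_X^*DU_X$ and $U_Y^*(D-d)U_Y$ are linear forms of norm at most $1$. Thus $D^{2M}\La_X^{-M}$ and $(D-d)^{2M}\La_Y^{-M}$ are bounded, uniformly in $X$ and $Y$. If $E$ is the spectral projection of $D$ on $[d/2,\infty)$, it follows that
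$$
\|\La_Y^{-M}\La_X^{-M}\|\le\|E\La_X^{-M}\|+\|(1-E)\La_Y^{-M}\|\le C(1+d)^{-2M}.
$$
Now use \eqref{rhod}.
\end{proof}

Fix a maximal set $\{X_i\}_{i\in I}\subset\Xi$ such that $|X_j-X_i|_{X_i}\ge1$ for all ordered pairs $i\ne j$. We abbreviate $\ka_i:=\ka_{X_i}$, and similarly $U_i$, $\La_i$ and $\rho_{ij}$. By \eqref{explicit}, the points $X_i$ with $\rho(X,X_i)\le R$ are $R^{-1}$-separated for $|\cdot|_X$ and lie in a ball of radius $R$ for this norm. There are at most $(1+2R^2)^{2n}$ of them. Consequently
\begin{equation}\label{sum}
\sup_X\sum_{i\in I}\rho(X,X_i)^{-L_0}\le C,\qquad L_0:=4n+1 .
\end{equation}

By maximality and \eqref{temp}, there is $r_0$ such that the balls $\{|X-X_i|_{X_i}\le r_0\}$ cover $\Xi$. Choose $0\le\varphi\in C_c^\infty(\Xi)$ equal to $1$ on $\{|Y|\le r_0\}$, and set
$$
\theta_i:=\frac{\varphi\circ\ka_i^{-1}}{\sum_j\varphi\circ\ka_j^{-1}} .
$$
If the supports of $\theta_i$ and $\theta_j$ meet, then $\rho_{ij}\le C$ by \eqref{rhod}. So $(\theta_i)$ is a partition of unity, and the functions $\theta_i\circ\ka_i$ form a bounded set in $C_c^\infty(\Xi)$. For $a\in S(m,\ga)$ the same is true of $m(X_i)^{-1}(a\theta_i)\circ\ka_i$. Therefore, for all $M,M'$,
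\begin{equation}\label{piece}
\|\La_i^M(a\theta_i)^w\La_i^{M'}\|\le C\,m(X_i).
\end{equation}

\begin{Lemma}\label{equi}
Let $a\in S(m,\ga)$. For every $M$ there is $M'$ such that $\|\La_X^Ma^w\La_X^{-M'}\|\le C\,m(X)$ for all $X$.
\end{Lemma}

\begin{proof}
Write
$$
\La_X^M(a\theta_i)^w\La_X^{-M'}=\big(\La_X^M\La_i^{-M}\big)\big(\La_i^M(a\theta_i)^w\La_i^{M'}\big)\big(\La_i^{-M'}\La_X^{-M'}\big).
$$
By \eqref{temp} we have $m(X_i)\le Cm(X)\rho(X,X_i)^N$. For $M'$ large, Lemma \ref{osc} and \eqref{piece} then bound the norm of the product by $Cm(X)\rho(X,X_i)^{-L_0}$. The series $\sum_ia\theta_i$ converges to $a$ as a tempered distribution, so \eqref{sum} gives the claim.
\end{proof}

Fix an integer $M_0$ for which Lemma \ref{osc}\,(ii) holds with $L=L_0$, and put
$$
c_i(u):=\|\La_i^{-M_0}u\|,\qquad u\in\H .
$$

\begin{Lemma}\label{ortho}
{\rm(i)} One has $\sum_ic_i(u)^2\le C_0\|u\|^2$.

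{\rm(ii)} Let $a\in S(1,\ga)$ and $A:=a^w$. For every $L$,
$$
|\<A\theta_i^wu,A\theta_j^wu\>|\le C\rho_{ij}^{-L}\,c_i(u)\,c_j(u).
$$

{\rm(iii)} For $J\subset I$, the series $u_J:=\sum_{i\in J}\theta_i^wu$ converges unconditionally in $\H$. It satisfies $\|u_J\|^2\le C\sum_{i\in J}c_i(u)^2$, and $u_I=u$.
\end{Lemma}

\begin{proof}
(i) For a finitely supported family $(w_i)$ in $\H$, Lemma \ref{osc}, \eqref{sum} and Schur's test give
$$
\Big\|\sum_i\La_i^{-M_0}w_i\Big\|^2\le C\sum_{i,j}\rho_{ij}^{-L_0}\|w_i\|\,\|w_j\|\le C_0\sum_i\|w_i\|^2 .
$$
Assertion (i) is the dual inequality.

(ii) We factor $\La_j^{M_0}\theta_j^wA^*A\theta_i^w\La_i^{M_0}$ as
$$
\big(\La_j^{M_0}\theta_j^w\La_j^{M}\big)\big(\La_j^{-M}\La_i^{-M}\big)\big(\La_i^MA^*A\La_i^{-M'}\big)\big(\La_i^{M'}\theta_i^w\La_i^{M_0}\big).
$$
Choose $M$ so that the second factor is $O(\rho_{ij}^{-L})$. Then choose $M'$, by two applications of Lemma \ref{equi}, so that the third is uniformly bounded. The other two factors are bounded by \eqref{piece}.

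(iii) For finite $J$ the estimate follows from (ii) with $a=1$ and Schur's test. Together with (i) it gives convergence, and the estimate for all $J$. The bounded operator $u\mapsto u_I$ has the Weyl symbol $\sum_i\theta_i=1$.
\end{proof}

\subsection{Limit operators}\label{limits}

Let $\Omega$ be the set of ultrafilters on $\Xi$ that contain the complement of every bounded set. For $a\in S(m,g)$, \eqref{temp} gives
$$
\|\partial^\alpha(a\circ\ka_X)(Y)\|\le C_\alpha\,m(X)\,(1+|Y|)^{N(|\alpha|+1)} .
$$
By Ascoli's theorem the following limit exists in $C^\infty(\Xi)$. It also exists in the sense of tempered distributions.

\begin{Definition}
For $a\in S(m,g)$ and $\om\in\Omega$, the \emph{limit symbol} is
$$
a_\om:=\lim_{X\to\om}\frac{a\circ\ka_X}{m(X)},
$$
and $a_\om^w$ is the \emph{limit operator}. The weight used in the normalization will be clear from the context.
\end{Definition}

Along a sequence $X_j\to\infty$ one can always extract a convergent subsequence, and the limits so obtained are the same symbols. Ultrafilters only serve to make a simultaneous choice for all $a$.

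\begin{Proposition}\label{morph}
Let $a\in S(m,g)$ and $\om\in\Omega$.

{\rm(i)} For $v\in\Sc$, the vectors $m(X)^{-1}U_X^*a^wU_Xv$ converge to $a_\om^wv$ in $\Sc$ as $X\to\om$. The operator $a_\om^w$ acts continuously on $\Sc$ and on $\Sc'$.

{\rm(ii)} If $b\in S(m_1,g)$, then $(a\#b)_\om^w=a_\om^wb_\om^w$.

{\rm(iii)} If $m=1$, then $a^w_\om$ is bounded on $\H$, and $U_X^*a^wU_X$ converges to it strongly, together with the adjoints.
\end{Proposition}

\begin{proof}
By Lemma \ref{equi}, the operators $m(X)^{-1}U_X^*a^wU_X$ are equicontinuous on $\Sc$. Bounded subsets of $\Sc$ are relatively compact, so the limit in (i) exists and is continuous in $v$. The convergence of the symbols identifies it with $a_\om^wv$. The same applies to $a^*$, which gives the action on $\Sc'$. Equicontinuity allows us to pass to the limit in products. This proves (ii) on $\Sc$, and by duality on $\Sc'$. Finally, (iii) follows from (i), (B) and the density of $\Sc$.
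\end{proof}

In particular $(p_m)^w_\om$ is invertible on $\Sc'$, with inverse $(p'_m)^w_\om$. We define the \emph{limit Sobolev space}
$$
H_\om(m):=\{u\in\Sc'\mid(p_m)^w_\om u\in\H\}.
$$
By (ii) and (iii) it does not depend on the choice of $p_m$, and $H_\om(1)=\H$. For the same reason, $a^w_\om$ is bounded from $H_\om(mm_1)$ to $H_\om(m_1)$ when $a\in S(m,g)$.

\begin{Remark}\label{scaling}
For $\hb\in(0,1]$ and any symbol $a$ we put $a_\hb(X):=a(\sqrt\hb X)$. Up to a unitary dilation, $a^w_\hb$ is the Weyl quantization of $a$ with Planck constant $\hb$.

The metrics $\ga^\hb_X:=\ga_{\sqrt\hb X}$ are equal to their symplectic duals and satisfy \eqref{temp} with the constants of $\ga$. If $a\in S(1,\ga)$, the seminorms of $a_\hb$ in $S(1,\ga^\hb)$ are bounded by those of $a$. So the estimates of Section \ref{frames} hold for $(\ga^\hb,a_\hb)$ uniformly in $\hb$.

The frame of $\ga^\hb$ at $Z$ is $\ka_Z^\hb(Y)=Z+T_{\sqrt\hb Z}Y$, and
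\begin{equation}\label{scaled}
a_\hb\circ\ka_Z^\hb=\big(a\circ\ka_{\sqrt\hb Z}\big)_\hb .
\end{equation}
Hence the limit symbols of $a_\hb$ are the symbols $a_{\om,\hb}:=(a_\om)_\hb$, with $\om\in\Omega$.
\end{Remark}

\section{Fredholm theory for pseudodifferential operators}

\subsection{Localization of approximate null vectors}\label{loc}

In this subsection $a\in S(1,\ga)$ and $A:=a^w$. An approximate null vector of $A$ may be spread over arbitrarily many cells of the partition. We first show that it can be exchanged for one which, read in a single frame, belongs to a fixed compact set. This is the only place where amenability is used.

\begin{Lemma}\label{one}
For every $\delta\in(0,1)$ there is $K(\delta)$ with the following property. Suppose that $J\subset I$ and
$$
\|u\|\le1,\qquad\|u_J\|\ge1/2,\qquad\|Au_J\|\le\delta .
$$
Then there are $i\in J$ and a unit vector $v$ such that $\|\La v\|\le K(\delta)$ and $\|AU_iv\|\le6\delta$.
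\end{Lemma}

\begin{proof}
Let $\epsilon\in(0,1)$, and let $dp$ be a left Haar measure on $\mathsf P$. Since $\mathsf P$ is amenable, its left regular representation has almost invariant vectors \cite{Pa}. So there is a real function $f\in C_c(\mathsf P)$, depending only on $n$ and $\epsilon$, with $\int f^2dp=1$ and
$$
\Big|1-\int_{\mathsf P}f(s^{-1}p)f(p)\,dp\Big|\le\epsilon\qquad\text{for }s\in\mathsf P,\ |s|\le1/\epsilon .
$$
Put $f_i(p):=f(\ka_i^{-1}p)$ and $k_{ij}:=\int f_if_j\,dp$. Then $|1-k_{ij}|\le\epsilon$ if $\rho_{ij}\le1/\epsilon$, and $|1-k_{ij}|\le2$ always. In both cases
\begin{equation}\label{kij}
|1-k_{ij}|\le2\epsilon\rho_{ij}.
\end{equation}
Define
$$
u_p:=\sum_{i\in J}f_i(p)\,\theta_i^wu,\qquad q(p):=\sum_{i\in J}f_i(p)^2c_i(u)^2 .
$$
By Lemma \ref{ortho}\,(i) we have $\int q\,dp\le C_0$.

If $f_i(p)f_j(p)\ne0$, then $\ka_i^{-1}\ka_j$ lies in the compact set $(\supp f)(\supp f)^{-1}$. Thus $\rho_{ij}$ is bounded in terms of $f$, and so is the number of nonzero terms in $u_p$. Lemma \ref{osc}\,(i) and \eqref{piece} give $\|\La_i\theta_j^wu\|\le C\rho_{ij}^2c_j(u)$. By the Cauchy--Schwarz inequality,
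\begin{equation}\label{conc}
\|\La_iu_p\|^2\le C_f\,q(p)\qquad\text{whenever }f_i(p)\ne0 .
\end{equation}

By Lemma \ref{ortho}\,(ii), the double series $\sum_{i,j}\<A\theta_i^wu,A\theta_j^wu\>$ converges absolutely, so we may integrate term by term:
$$
\int_{\mathsf P}\|Au_p\|^2dp-\|Au_J\|^2=\sum_{i,j\in J}(k_{ij}-1)\<A\theta_i^wu,A\theta_j^wu\> .
$$
Apply \eqref{kij}, Lemma \ref{ortho} with $L=L_0+1$, and Schur's test. The right side is at most $C\epsilon$ in absolute value, with $C$ independent of $f$. The same holds with $A$ replaced by $1$. We can therefore fix $\epsilon$, depending on $\delta$, so that
$$
\int_{\mathsf P}\|u_p\|^2dp\ge\frac18,\qquad\int_{\mathsf P}\|Au_p\|^2dp\le2\delta^2 .
$$
Then
$$
\int_{\mathsf P}\Big(\frac{\|Au_p\|^2}{2\delta^2}+\frac{q(p)}{C_0}\Big)dp\le2<18\int_{\mathsf P}\|u_p\|^2dp ,
$$
so the strict inequality holds between the integrands at some $p$. For this $p$ we have
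$$
u_p\neq0,\qquad\|Au_p\|\le6\delta\|u_p\|,\qquad q(p)\le18C_0\|u_p\|^2 .
$$
Choose $i\in J$ with $f_i(p)\ne0$, and put $v:=U_i^*u_p/\|u_p\|$. By \eqref{conc}, $\|\La v\|^2\le18C_0C_f$.
\end{proof}

\begin{Lemma}\label{tail}
For all $K,\eta>0$ there is $R\geq1$ with the following property. If $u=U_Xv$ with $\|v\|=1$ and $\|\La v\|\le K$, and if $J:=\{i\mid\rho(X,X_i)\le R\}$, then $\|u-u_J\|\le\eta$.
\end{Lemma}

\begin{proof}
Write $v=v'+v''$, where $v':=\mathbf 1_{[0,t]}(\La)v$. Then $\|v''\|\le K/t$. Lemma \ref{osc}\,(ii) gives $c_i(U_Xv')\le Ct^{M_0}\rho(X,X_i)^{-L_0}$. By Lemma \ref{ortho} and \eqref{sum},
$$
\|u-u_J\|=\|u_{I\setminus J}\|\le CK/t+Ct^{M_0}R^{-L_0/2}.
$$
Choose first $t$ and then $R$.
\end{proof}

Set $\delta_k:=12^{-k}$ for $k\ge1$. We call a point $X$ \emph{$k$-good} if there is a unit vector $v$ with $\|\La v\|\le K(\delta_k)$ and $\|AU_Xv\|\le6\delta_k$. The next lemma adapts the nesting idea of \cite{LS}. It produces a single frame in which all the accuracies $\delta_1,\dots,\delta_l$ are realized.

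\begin{Lemma}\label{chain}
There are sequences of constants $(R_k)$ and $(K_k)$ with the following property. If $X$ is $l$-good, then there are a point $Z$ with $\rho(X,Z)\le R_l$ and unit vectors $w_1,\dots,w_l$ such that
$$
\|\La w_k\|\le K_k,\qquad\|U_Z^*AU_Zw_k\|\le6\delta_k,\qquad 1\le k\le l .
$$
\end{Lemma}

\begin{proof}
Let $Y$ be $(k+1)$-good, with vector $v$, and put $u:=U_Yv$. Then $\|Au\|\le6\delta_{k+1}=\delta_k/2$. By Lemma \ref{tail} and (B) there is $r_k\geq1$, independent of $Y$ and $v$, such that $J:=\{i\mid\rho(Y,X_i)\le r_k\}$ satisfies $\|u_J\|\ge1/2$ and $\|Au_J\|\le\delta_k$. Lemma \ref{one} then gives a $k$-good point $Y'$ with $\rho(Y,Y')\le r_k$.

Starting from $Y_l:=X$, we obtain in this way $k$-good points $Y_k$, with vectors $v_k$, for $k=l,l-1,\dots,1$. Put $Z:=Y_1$ and $R_k:=r_1\cdots r_{k-1}$, so that $\rho(Z,Y_k)\le R_k$. The vectors $w_k:=U_Z^*U_{Y_k}v_k$ satisfy $\|AU_Zw_k\|\le6\delta_k$. By Lemma \ref{osc}\,(i), they also satisfy $\|\La w_k\|\le CR_k^2K(\delta_k)=:K_k$.
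\end{proof}

We now pass to the limit. The Planck constant is allowed to vary, because this will be needed in Section \ref{index}.

\begin{Proposition}\label{weylseq}
Let $a\in S(1,\ga)$, and let $\hb_j\to\hb$ in $(0,1]$. Suppose that there are unit vectors $u_j$ tending weakly to $0$ with $\|a^w_{\hb_j}u_j\|\to0$. Then $a^w_{\om,\hb}$ is not bounded below for some $\om\in\Omega$.
\end{Proposition}

\begin{proof}
We apply the preceding lemmas to the pairs $(\ga^{\hb_j},a_{\hb_j})$. The frames and the partition depend on $j$, but by Remark \ref{scaling} the constants do not. By \eqref{temp}, on each bounded subset of $\Xi$ the metrics $\ga^{\hb_j}$ are comparable to the Euclidean metric, uniformly in $j$.

Fix $l\in\mathbb N$. By the last remark and \eqref{explicit}, there is $r$ such that $|Z|\le l$ and $\rho(X,Z)\le R_l$ imply $|X|\le r$, for all $j$. Let $J:=\{i\mid|X_i|>r\}$. As $j$ varies, the symbols $\sum_{i\notin J}\theta_i$ stay in a bounded subset of $C_c^\infty(\Xi)$. Since $\La^{-1}$ is compact,
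$$
\|u_j-(u_j)_J\|\le C_r\|\La^{-1}u_j\|\to0 .
$$
So Lemma \ref{one} applies with $\delta=\delta_l$ for some $j=j(l)\ge l$. It gives an $l$-good point $X$ with $|X|>r$. Lemma \ref{chain} then gives a point $Z_l$, necessarily with $|Z_l|>l$, and unit vectors $w_{k,l}$ for $k\le l$.

Put $Y_l:=\hb_{j(l)}^{1/2}Z_l$ and $b_l:=(a\circ\ka_{Y_l})_{\hb_{j(l)}}$. Then $Y_l\to\infty$, and by \eqref{scaled}
\begin{equation}\label{bl}
\|\La w_{k,l}\|\le K_k,\qquad\|b_l^ww_{k,l}\|\le6\delta_k,\qquad k\le l .
\end{equation}

Take limits in $l$ along a free ultrafilter on $\mathbb N$, and let $\om\in\Omega$ be its image under $l\mapsto Y_l$. The symbols $b_l$ are uniformly bounded and converge locally uniformly to $a_{\om,\hb}$. The operators $b_l^w$ are uniformly bounded by (B), so they converge weakly to $a^w_{\om,\hb}$. For fixed $k$, the vectors $w_{k,l}$ stay in a compact set and converge in norm to a unit vector $w_k$. Hence \eqref{bl} gives $\|a^w_{\om,\hb}w_k\|\le6\delta_k$ for every $k$.
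\end{proof}

\subsection{The Fredholm property and essential spectra}\label{fred}

\begin{Theorem}\label{main}
Let $g$ be any H\"ormander metric, let $m$ and $m_1$ be weights, and let $a\in S(m,g)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The operator $a^w:H(mm_1)\to H(m_1)$ is Fredholm.
\item[(ii)] For every $\om\in\Omega$, the operator $a^w_\om:H_\om(mm_1)\to H_\om(m_1)$ is invertible.
\end{enumerate}
In particular, for $a\in S(1,g)$, the operator $a^w$ is Fredholm on $\H$ if and only if every $a_\om^w$ is invertible on $\H$.
\end{Theorem}

\begin{proof}
Let $b:=p_{m_1}\#a\#p'_{mm_1}\in S(1,g)$. Condition (i) says that $b^w$ is Fredholm on $\H$. By Proposition \ref{morph}\,(ii), condition (ii) says that every $b_\om^w$ is invertible on $\H$. So we may assume $m=m_1=1$. Put $A:=a^w$.

Suppose that $A$ is Fredholm, and let $\Pi$ be the orthogonal projection onto its kernel. Then $\|u\|\le C\|Au\|+\|\Pi u\|$ for all $u$. Since $\rho(0,X)\to\infty$ as $X\to\infty$, Lemma \ref{osc}\,(ii) gives $\<U_Xv,U_0v'\>\to0$ for $v,v'\in\Sc$. Thus $U_X\to0$ weakly, and $\Pi U_Xv\to0$ for all $v\in\H$. Taking $u=U_Xv$ and using Proposition \ref{morph}\,(iii), we get $\|v\|\le C\|a^w_\om v\|$. The same argument applies to $A^*$. Hence $a_\om^w$ is invertible.

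Suppose that $A$ is not Fredholm. Then there is an orthonormal sequence $(u_j)$ with $Au_j\to0$ or $A^*u_j\to0$. Apply Proposition \ref{weylseq} with $\hb_j=1$ to $a$ or to $a^*$. It gives $\om$ such that $a^w_\om$ or its adjoint is not bounded below.
\end{proof}

\begin{Corollary}\label{ess}
For $a\in S(1,g)$ one has
$$
\spe(a^w)=\bigcup_{\om\in\Omega}\spec(a_\om^w),\qquad
\inf_{K\ {\rm compact}}\|a^w-K\|=\max_{\om\in\Omega}\|a_\om^w\| .
$$
\end{Corollary}

\begin{proof}
The first formula is Theorem \ref{main} for the symbols $a-z$. For the second, apply the first to $a^*\#a$ and compare the largest points of the two sides.
\end{proof}

\begin{Remark}
Unbounded operators are covered as well. Let $m\ge1$ and $a\in S(m,g)$, and put $\mu_\om:=\lim_{X\to\om}1/m(X)$. The constants belong to $S(m,g)$. So $a^w-z:H(m)\to\H$ is Fredholm if and only if $a_\om^w-\mu_\om z:H_\om(m)\to\H$ is invertible for all $\om$. The directions in which $m$ tends to infinity impose a condition that does not involve $z$.
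\end{Remark}

\subsection{Ellipticity}\label{ell}

\begin{Theorem}\label{elliptic}
For a H\"ormander metric $g$, the following are equivalent.
\begin{enumerate}
\item[(i)] $h(X)\to0$ as $X\to\infty$.
\item[(ii)] For all weights $m,m_1$ and all $a\in S(m,g)$, of any matrix size, $a^w:H(mm_1)\to H(m_1)$ is Fredholm if and only if $a$ is elliptic.
\item[(iii)] Every elliptic scalar symbol in $S(1,g)$ defines a Fredholm operator on $L^2(\R^n)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Since $g\le h\ga$, we have for each fixed $Y$
$$
\|\nabla(a\circ\ka_X)(Y)\|\le C_Y\,m(X)\,h(\ka_X(Y))^{1/2}.
$$
By \eqref{escape}, the last factor tends to $0$ as $X\to\infty$. So $a_\om$ is the constant matrix $\lim_{X\to\om}a(X)/m(X)$. This applies also to the symbols in (C), so all the limit Sobolev spaces are equal to $\H$. By Theorem \ref{main}, $a^w$ is Fredholm exactly when all the cluster values of the bounded function $a/m$ at infinity are invertible. This is ellipticity.

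The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that $h(Y_j)$ is bounded below along a sequence $Y_j\to\infty$. By \eqref{will} there are $O_j\in\mathsf K$ such that
$$
g_{Y_j}(T_{Y_j}O_jV)=\sum_k\lambda_{j,k}|V_k|^2 .
$$
After passing to a subsequence, $O_j\to O$ and $\lambda_{j,k}\to\lambda_k$. For some $s\ge1$, the limits $\lambda_1,\dots,\lambda_s$ are positive and the others vanish.

Choose $0\le\phi\in C_c^\infty(\{|V|^2<c\})$ with $\phi(0)>0$, where $c$ is the constant in \eqref{axioms}. Define $\phi_j$ by
$$
\phi_j\big(\ka_{Y_j}(O_jV)\big):=\phi\big(\lambda_{j,1}^{1/2}V_1,\dots,\lambda_{j,n}^{1/2}V_n\big).
$$
By slow variation, the $\phi_j$ are bounded in $S(1,g)$ and their supports leave every bounded set. Using \eqref{escape}, we pass to a further subsequence for which the sets $\supp\phi_j\cup\{X\mid|X-Y_j|_{Y_j}\le j\}$ are pairwise disjoint. Then $b:=\sum_j\phi_j$ belongs to $S(1,g)$ and is nonnegative. If $\om\in\Omega$ contains the set $\{Y_j\}$, then
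$$
b_\om(OV)=\psi(V_1,\dots,V_s),\qquad\text{with }0\ne\psi\in C_c^\infty(\R^{2s})\ \text{real}.
$$
So $b^w_\om$ is unitarily equivalent to $\psi^w\otimes1$.

We claim that the self-adjoint operator $\psi^w$ is not nonnegative. Its kernel $k$ is continuous and satisfies
$$
k(x+t/2,x-t/2)=(2\pi)^{-s}\int e^{it\cdot\xi}\psi(x,\xi)\,d\xi .
$$
In particular $k(x,x)=0$ for large $|x|$. If $\psi^w\ge0$, then $|k(x,y)|^2\le k(x,x)k(y,y)$, so $k$ has compact support. The right side above is analytic in $t$, so this forces $\psi=0$, a contradiction.

Hence $\spec(b_\om^w)$ contains some $z<0$. The symbol $b-z\ge|z|$ is elliptic, but $b^w-z$ is not Fredholm by Theorem \ref{main}.
\end{proof}

\subsection{Some examples}\label{exa}

\begin{Example}
For the Euclidean metric, the frames are the translations. Theorem \ref{main} and Corollary \ref{ess} then reduce to the known results for symbols that are bounded with all their derivatives \cite{RRS,Ma2,FH}.
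\end{Example}

\begin{Example}
Let $0<\delta<1$ and $\<\xi\>:=(1+|\xi|^2)^{1/2}$. The class $S^0_{\delta,\delta}$ corresponds to
$$
g=\ga=\<\xi\>^{2\delta}|dx|^2+\<\xi\>^{-2\delta}|d\xi|^2 .
$$
An operator in this class is Fredholm exactly when all the limits of
$$
(y,\eta)\mapsto a\big(x+\<\xi\>^{-\delta}y,\ \xi+\<\xi\>^{\delta}\eta\big),\qquad(x,\xi)\to\infty,
$$
have invertible Weyl quantizations.

For an explicit case, take $n=1$ and $\delta=1/2$. Let $\chi\in C_c^\infty(\R;[0,1])$ be equal to $1$ on some open interval, and set
$$
a(x,\xi):=\chi(x)\cos\big(x\<\xi\>^{1/2}\big)+\cos\big(2\pi\<\xi\>^{1/2}\big).
$$
The cluster values of $a$ at infinity fill $[-2,2]$. We show that
$$
\spe(a^w)=[-\sqrt2,\sqrt2].
$$

If $\xi$ stays bounded along $\om$, then $|x|\to\infty$, and $a^w_\om$ is a Fourier multiplier with spectrum $[-1,1]$. If $\xi\to\pm\infty$, then
$$
\big\<\xi+\<\xi\>^{1/2}\eta\big\>^{1/2}=\<\xi\>^{1/2}\pm\eta/2+o(1).
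$$
In this case $a_\om(y,\eta)=\lambda\cos(y+\beta\eta+t_1)+\cos(\pi\eta+t_2)$, with real constants $\beta,t_1,t_2$ and $\lambda=\lim_\om\chi(x)\in[0,1]$. The value $\lambda=1$ occurs.

By symplectic covariance, $a_\om^w$ is unitarily equivalent to $L_\lambda:=\lambda\cos y+\cos\pi D_y$, and also to $-L_\lambda$. The two terms of $L_\lambda$ anticommute, so
$$
L_\lambda^2=\lambda^2\cos^2y+\cos^2\pi D_y .
$$
This is a function of the commuting unitaries $e^{2iy}$ and $e^{2\pi iD_y}$. Conjugation by phase space translations shows that their joint spectrum is the whole torus. Thus $\spec(L_\lambda^2)=[0,1+\lambda^2]$. Since $\spec(L_\lambda)$ is symmetric, Corollary \ref{ess} gives the claim.

In particular, for $\sqrt2<z\le2$ the operator $a^w-z$ is Fredholm although its symbol is not elliptic.
\end{Example}

\subsection{The semiclassical limit and the index}\label{index}

We quote the classical case of the index formula \cite[Thm.~19.3.1]{Ho2}.
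\begin{enumerate}
\item[(D)] If $a$ is an elliptic symbol in $S\big(1,(1+|X|^2)^{-1}|dX|^2\big)$, then $a^w$ is Fredholm on $\H$ and $\ind a^w=\indt(a)$.
\end{enumerate}
The form in \eqref{fedosov} is closed. So $\indt(a)$ does not depend on the large radius $R$, and it is invariant under homotopies of invertible matrix functions on the sphere.

We also use a standard description of the index in $K$-theory; see for example \cite{CM}. Let $A,B$ be bounded operators such that $Q:=1-BA$ and $Q':=1-AB$ are compact. Then
\begin{equation}\label{idem}
E(A,B):=\begin{pmatrix}Q^2&Q(1+Q)B\\AQ&1-Q'^2\end{pmatrix}
\end{equation}
is an idempotent that differs from $E_0:=\operatorname{diag}(0,1)$ by a compact operator. The class $[E(A,B)]-[E_0]$ in the $K_0$-group of the compact operators, identified with $\mathbb Z$, is $\ind A$. Two such idempotents $E,\widetilde E$ have the same class if $\|E-\widetilde E\|<\|2E-1\|^{-1}$. Indeed, they are then conjugate by $1+(2E-1)(\widetilde E-E)$, which is invertible and equal to $1$ modulo compact operators.

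\begin{Theorem}\label{semi}
Let $g$ be any H\"ormander metric, let $a\in S(1,g)$, and put
$$
\F(a):=\{\hb\in(0,1]\mid a^w_{\om,\hb}\ \text{is invertible for all }\om\in\Omega\}.
$$
\begin{enumerate}
\item[(i)] The operator $a_\hb^w$ is Fredholm exactly for $\hb\in\F(a)$. The set $\F(a)$ is open in $(0,1]$, and $\hb\mapsto\ind a^w_\hb$ is locally constant on it.
\item[(ii)] If $a$ is elliptic, then $\F(a)$ contains an interval $(0,\hb_0)$. On the whole connected component of $\F(a)$ containing this interval,
$$
\ind a_\hb^w=\indt(a).
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The first assertion is Theorem \ref{main} for the metric $\ga^\hb$; see Remark \ref{scaling}.

Let $\hb_j\to\hb\in\F(a)$, and write $A_j:=a^w_{\hb_j}$ and $A:=a^w_\hb$. The operators $A_j$ are uniformly bounded on $\H$. They are equicontinuous on $\Sc$, by Lemma \ref{equi} at $X=0$. As in Proposition \ref{morph}, it follows that $A_j\to A$ and $A_j^*\to A^*$ strongly.

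Let $\Pi$ be the orthogonal projection onto $\ker A$, and let $\iota$ be the inclusion of $\ker A^*$ in $\H$. Consider
$$
\widehat A_j:=\begin{pmatrix}A_j&\iota\\ \Pi&0\end{pmatrix}:\ \H\oplus\ker A^*\to\H\oplus\ker A .
$$
The operator $\widehat A$ built in the same way from $A$ is invertible.

We claim that $\widehat A_j$ is bounded below for large $j$. Otherwise, along a subsequence, there are unit vectors $w_j=(u_j,u_j')$ with $\widehat A_jw_j\to0$ and $w_j\to w$ weakly. The strong convergence of the adjoints gives $\widehat Aw=0$, so $w=0$. Since $\ker A^*$ has finite dimension, $u_j'\to0$ in norm. Thus $\|u_j\|\to1$, $u_j\to0$ weakly, and $A_ju_j\to0$. By Proposition \ref{weylseq}, this contradicts $\hb\in\F(a)$.

The same argument applies to $\widehat A_j^*$. So $\widehat A_j$ is invertible for large $j$. Then $A_j$ is Fredholm, with index $\dim\ker A-\dim\ker A^*=\ind A$.

\medskip
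(ii) Choose $R$ such that $a$ has a bounded inverse on $\{|X|\ge R\}$. Let $r\in C_c^\infty(\{|X|<R+1\})$ be a scalar function equal to $1$ near $\{|X|\le R\}$. Then $b:=(1-r)a^{-1}$ belongs to $S(1,g)$, and $ab=ba=1-r$.

The metrics $\hb\ga^\hb$ have uniform structure constants, and their Planck function is $\hb$. For $a_1\in S(1,\ga)$, the seminorms of $(a_1)_\hb$ in $S(1,\hb\ga^\hb)$ do not depend on $\hb$. So (A) and (B) give, in operator norm,
\begin{equation}\label{prod}
(a_1)^w_\hb=O(1),\qquad(a_1)_\hb^w(a_2)_\hb^w=(a_1a_2)^w_\hb+O(\hb),\qquad a_1,a_2\in S(1,\ga).
\end{equation}
In particular $a^w_\hb b^w_\hb=1-r^w_\hb-S_\hb$ with $\|S_\hb\|=O(\hb)$, and similarly for the product in the other order. The operator $r_\hb^w$ is compact. Hence, for small $\hb$, the operator $a_\hb^w$ is Fredholm, and
$$
B_\hb:=b_\hb^w(1-S_\hb)^{-1}=b_\hb^w+O(\hb)
$$
is an inverse modulo compact operators. By \eqref{idem} and \eqref{prod},
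\begin{equation}\label{excision}
E(a_\hb^w,B_\hb)=E_0+e_\hb^w+O(\hb),\qquad e:=\begin{pmatrix}r^2&r(1+r)b\\ ra&-r^2\end{pmatrix}.
\end{equation}
The symbol $e$ depends only on $r$ and on the restriction of $a$ to the ball $\{|X|\le R+1\}$.

Let $\Phi:\Xi\to\Xi$ be a smooth map that is the identity on this ball, sends its complement into $\{R+1\le|X|\le R+2\}$, and equals $(R+2)X/|X|$ for large $|X|$. Put $\tilde a:=a\circ\Phi$ and $\tilde b:=b\circ\Phi$. These symbols are homogeneous of degree $0$ near infinity and satisfy $\tilde a\tilde b=\tilde b\tilde a=1-r$. They need not belong to $S(1,\ga)$, but we never compose them with $a$ or $b$. We repeat the preceding construction for them with the Euclidean metric, and obtain
$$
E(\tilde a_\hb^w,\widetilde B_\hb)=E_0+e_\hb^w+O(\hb),
$$
with the same symbol $e$ as in \eqref{excision}.

The two idempotents are bounded uniformly in $\hb$, and their difference is $O(\hb)$. So they have the same class for small $\hb$. The symbol $\tilde a_\hb$ satisfies the hypothesis of (D). Therefore
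$$
\ind a_\hb^w=\ind\tilde a_\hb^w=\indt(\tilde a_\hb)=\indt(a)
$$
for small $\hb$. By (i), the equality extends to the connected component.
\end{proof}

\begin{Corollary}\label{FH}
Let $g$ be any H\"ormander metric.
\begin{enumerate}
\item[(i)] Let $a\in S(1,g)$, and suppose that the $\ga_X$-norm of $da(X)$ tends to $0$ as $X\to\infty$. Then $a^w$ is Fredholm on $\H$ if and only if $a$ is elliptic, and in that case $\ind a^w=\indt(a)$.
\item[(ii)] Suppose that $h(X)\to0$ as $X\to\infty$. Then for all weights $m,m_1$ and every elliptic $a\in S(m,g)$, the operator $a^w:H(mm_1)\to H(m_1)$ has index $\indt(a)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) By \eqref{temp} and \eqref{escape}, the limit symbols of $a$ are constant. They are the cluster values of $a$ at infinity, and $a_{\om,\hb}=a_\om$ for all $\hb$. So $\F(a)=(0,1]$ if $a$ is elliptic, and $\F(a)$ is empty otherwise. Apply Theorem \ref{semi}.

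(ii) We first make a convenient choice in (C). Given a weight $\mu$, let $q:=p_{\sqrt\mu}$ and $q':=p'_{\sqrt\mu}$. We may take $p_\mu=\bar q\#q$ and $p'_\mu=q'\#\bar q'$. By (A),
$$
qq'=1+O(h),\qquad p_\mu=|q|^2+O(h\mu),\qquad p'_\mu=|q'|^2+O(h/\mu).
$$
Near infinity, the first relation shows that $|q|^2$ is comparable to $\mu$ and $|q'|^2$ to $1/\mu$.

With this choice, put $b:=p_{m_1}\#a\#p'_{mm_1}\in S(1,g)$. The index to be computed is that of $b^w$ on $\H$. Near infinity we have $b=\beta a+O(h)$, where $\beta$ is a positive scalar function comparable to $1/m$. So $b$ is elliptic, and on a large sphere it is homotopic to $a$ through invertible matrix functions. The $\ga$-norm of $db$ is $O(h^{1/2})$. By (i),
$$
\ind b^w=\indt(b)=\indt(a).\qedhere
$$
\end{proof}

\end{document}
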